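\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Cov}{\mathsf{Cov}}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}

\title{Non-Existence of Cofinal VC-Classes at $\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bays, Ben-Neria, Kaplan and Simon \cite{BBKS} studied cofinal families of finite sets that have finite VC-dimension. They built one on $\aleph_1$ and proved that there is none on $\aleph_\omega$. They asked whether $\aleph_2$ carries one of dimension $3$, and whether $\aleph_\omega$ can be replaced by a smaller cardinal. It is known that such families consistently exist on every $\aleph_n$.

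We show that both questions are independent of ZFC+GCH, relative to large cardinals. After a weakly compact cardinal is L\'evy collapsed to $\aleph_2$, every cofinal family of finite subsets of $\omega_2$ has infinite VC-dimension. This follows from a covering principle that is equiconsistent with a weakly compact cardinal. The first cardinal carrying no such family can be any $\aleph_n$ with $n\geq2$. Non-existence in dimension $3$ on $\aleph_2$ is equiconsistent with a Mahlo cardinal.

As an application, it is consistent that every lower finite lattice of finite breadth has size at most $\aleph_1$. This extends Notaro's recent solution of Ditor's problem from $3$-ladders to $n$-ladders for all $n$.
\end{abstract}
\maketitle

\section{Introduction}

A family $\cF$ of subsets of a set $X$ \emph{shatters} a finite set $B$ if every subset of $B$ has the form $F\cap B$ with $F\in\cF$. The \emph{VC-dimension} $\VC(\cF)$ is the supremum of the sizes of the finite sets that $\cF$ shatters. We call $\cF$ \emph{cofinal} (on $X$) if every finite subset of $X$ is contained in a member of $\cF$.

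This paper is about how large $X$ can be if it carries a cofinal family of \emph{finite} sets of finite VC-dimension. The problem arose in the study of externally definable sets in NIP theories \cite{BBKS}, and a version of it is much older in lattice theory \cite{Ditor}. The following is known in ZFC.

\begin{Thm}[\cite{BBKS}, Proposition 3.3 and Theorem 3.8]\label{BBKS}
Every cofinal family of finite subsets of $\omega_n$ has VC-dimension at least $n+1$. Hence every cofinal family of finite subsets of $\omega_\omega$ has infinite VC-dimension. There is a cofinal family of finite subsets of $\omega_1$ of VC-dimension $2$.
\end{Thm}

The lower bound is proved by counting. If $Y$ is an infinite subset of $X$ of smaller cardinality, then there is a point $z$ such that the members containing $z$ have smaller VC-dimension on $Y$. Each such step lowers the dimension by one and uses up one cardinal.

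Question 3.10 of \cite{BBKS} asks whether there is a cofinal family of finite subsets of $\aleph_2$ of VC-dimension $3$. More generally, it asks whether the bound is tight or $\aleph_\omega$ can be lowered. Ben-Neria, Kaplan and Peterzil obtained one half of an independence result.

\begin{Thm}[\cite{BKP}]\label{BKP}
For every $n<\omega$, it is consistent that there is a cofinal family of finite subsets of $\omega_n$ of VC-dimension $n+1$.
\end{Thm}

A poset is \emph{lower finite} if its principal ideals are finite. An \emph{$n$-ladder} is a lower finite lattice in which every element has at most $n$ lower covers. Its principal ideals form a cofinal family of VC-dimension at most $n$ (Lemma \ref{ideals}). Ditor \cite{Ditor} proved that an $n$-ladder has size at most $\aleph_{n-1}$, and asked whether there is a $3$-ladder of size $\aleph_2$. Wehrung \cite{Wehrung} constructed one from Martin's Axiom for $\aleph_1$, and also from a morass. The next two theorems of Notaro settle Ditor's problem.

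\begin{Thm}[\cite{NotaroSquares}]\label{Squares}
If $\square_{\omega_1}$ holds, then there is a $3$-ladder of size $\aleph_2$. If $V=L$, then for every $n<\omega$ there is an $(n+1)$-ladder of size $\aleph_n$.
\end{Thm}

\begin{Thm}[\cite{NotaroDitor}]\label{Notaro}
The non-existence of a $3$-ladder of size $\aleph_2$ is equiconsistent with a Mahlo cardinal.
\end{Thm}

Theorem \ref{Notaro} is the closest earlier result to ours. It concerns lattices, and it concerns the least dimension that Theorem \ref{BBKS} permits. It leaves room for a ZFC construction on $\aleph_2$ in some larger dimension, for instance a $4$-ladder (compare \cite[Question 7]{NotaroMaximal}). We show that, granted a weakly compact cardinal, there is no such construction in any finite dimension. In fact we obtain the following principle, which is modelled on Viale's covering properties \cite{Viale}.

\begin{Def}
$\Cov(\kappa)$ states that for every cofinal $\cF\subseteq\cP(\kappa)$ of finite VC-dimension there is $Y\subseteq\kappa$ of size $\kappa$ such that every countable subset of $Y$ is contained in a member of $\cF$.
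\end{Def}

Under $\Cov(\kappa)$, a cofinal family on $\kappa$ of finite VC-dimension must have an infinite member. We prove that $\Cov(\omega_2)$ holds after a weakly compact cardinal is L\'evy collapsed to $\omega_2$, and that this large cardinal is necessary (Theorem \ref{main}).

The idea comes from the work of Milovich and Souldatos \cite{MS} on model existence in $\mathcal{L}_{\omega_1,\omega}$. They observed that a pseudotree of uncountable cofinality which is coherent modulo finite sets contains no Cantor tree. By a theorem of Todor\v cevi\'c \cite{Tod81}, the L\'evy collapse of a Mahlo cardinal puts a Cantor tree inside every special $\aleph_2$-Aronszajn tree. So, in that model, a sentence that codes coherent special trees has no model of size $\aleph_2$.

We exploit the same conflict between coherence and branching. In \cite{MS} coherence is written into the sentence. Here it has to be extracted from finiteness of the VC-dimension (Lemmas \ref{narrow} and \ref{coherent}). Our form of coherence forbids a certain copy of $\omega^{<\omega}$ (Lemma \ref{notree}). The collapse produces such a copy unless the dimension can be lowered \emph{without} using up a cardinal (Lemma \ref{drop}). A counterexample of least dimension is therefore impossible.

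In Section \ref{Sec:ladders} we return to finite sets. We show that the first cardinal with no cofinal family of finite sets of finite VC-dimension can be any $\aleph_n$ with $n\geq2$ (Theorem \ref{threshold}). We also show that a Mahlo cardinal is exactly what is needed to exclude dimension $3$ on $\aleph_2$ (Theorem \ref{three}). We do not know whether a Mahlo cardinal suffices to exclude all finite dimensions.

The lower bounds on consistency strength use the following known facts.

\begin{Thm}\label{lower}~
\begin{enumerate}
\item \textup{(\cite{Jensen})} If $\omega_2$ is not Mahlo in $L$, then $\square_{\omega_1}$ holds.
\item \textup{(\cite{Tod87})} If $\omega_2$ is not weakly compact in $L$, then $\square(\omega_2)$ holds.
\item \textup{(\cite{LHL,LHR})} If $\square(\omega_2)$ holds, then there is $\rho\colon[\omega_2]^2\to\omega$ which is unbounded on $[Y]^2$ for every $Y\subseteq\omega_2$ of size $\aleph_2$, and such that for all $\alpha<\beta<\gamma$,
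\[
\rho(\alpha,\gamma)\leq\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad
\rho(\alpha,\beta)\leq\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.
\]
\end{enumerate}
\end{Thm}

\section{Covering}

The goal of this section is Theorem \ref{main}. Throughout, $X$ is an infinite set, and $\cP(X)$ has the compact topology of $2^X$. The members of our families need not be finite.

\begin{Def}\label{basic}
Let $K\subseteq\cP(X)$.
\begin{itemize}
\item A \emph{pattern} is a function $t$ from a finite subset of $X$ to $2$. A set \emph{realizes} $t$ if its characteristic function extends $t$. We write $K^t$ for the set of members of $K$ that realize $t$.
\item For finite $u\subseteq X$, let $K_u=\{J\in K\mid u\subseteq J\}$. For $Y\subseteq X$, let $K\res Y=\{J\cap Y\mid J\in K\}$.
\item $K$ is \emph{narrow} if it is closed and every member other than $X$ has size less than $|X|$.
\item $K$ is \emph{punctured} if for some countable $A\subseteq X$ the family $\{J\in K\mid A\not\subseteq J\}$ is cofinal.
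\item A \emph{gauge} is a map $\ell\colon\cP(X)\to\omega+1$ which is finite on finite sets and satisfies $\ell(J)=\sup\{\ell(e)\mid e\subseteq J\text{ finite}\}$ for all $J$. In particular, a gauge is monotone.
\item A closed family $K$ is \emph{$\ell$-coherent} if the following hold.
\begin{enumerate}
\item[(C1)] The family $\{J\in K\mid\ell(J)<\omega\}$ is cofinal.
\item[(C2)] For every countable $I\subseteq X$ there is a finite $u\subseteq X$ with this property: for every finite $a\subseteq I$ there is $n(a)<\omega$ such that every $J\in K_u$ with $\ell(J\cap I)>n(a)$ contains $a$.
\end{enumerate}
\item The \emph{row} of $z\in X$ in $(K,\ell)$ is the set $R_z$ of all triples $(a,e,m)$, with $a,e\subseteq X$ finite and $m<\omega$, such that every $J\in K$ containing $a\cup\{z\}$ satisfies $\ell(J\cap e)>m$.
\item A \emph{Baire tree} for $(K,\ell)$ is a system $\langle a_\sigma,e_\sigma\mid\sigma\in\omega^{<\omega}\rangle$ of finite subsets of $X$ such that for every $f\in\omega^\omega$ there is $z_f\in X$ with
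\[
\bigl(a_{f\res k},\,e_{f\res(k+1)},\,f(k)\bigr)\in R_{z_f}\quad\text{for all }k<\omega.
\]
\end{itemize}
\end{Def}

A family and its closure realize the same patterns. So they have the same VC-dimension, and one is cofinal if and only if the other is. A closed family is cofinal if and only if $X$ belongs to it. The operations $K^t$, $K_u$ and $K\res Y$ commute with closure and do not raise the VC-dimension.

The first lemma is our counterpart of \cite[Lemma 2.2]{MS}. It interleaves two branches, as in Talagrand's analysis of meager filters \cite{Talagrand}.

\begin{Lem}\label{notree}
If $K$ is $\ell$-coherent, then $(K,\ell)$ has no Baire tree.
\end{Lem}
\begin{proof}
Suppose $\langle a_\sigma,e_\sigma\rangle$ is one, and let $I=\bigcup_\sigma(a_\sigma\cup e_\sigma)$. Take $u$ and $a\mapsto n(a)$ from (C2). Define $f(0),g(0),f(1),g(1),\dots$ in this order by
\[
f(k)=\max\{k,\,n(a_{g\res k})\},\qquad g(k)=n(a_{f\res(k+1)}).
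\]
By (C1), choose $J\in K$ with $\ell(J)<\omega$ that contains $u\cup a_\emptyset\cup\{z_f,z_g\}$.

Suppose $a_{f\res k}\subseteq J$. Since $z_f\in J$, we get $\ell(J\cap I)>f(k)$, and so $a_{g\res k}\subseteq J$. Since $z_g\in J$, we then get $\ell(J\cap I)>g(k)$, and so $a_{f\res(k+1)}\subseteq J$. By induction, $\ell(J)>f(k)\geq k$ for all $k$. This contradicts $\ell(J)<\omega$.
\end{proof}

We need only one property of the L\'evy collapse.

\begin{Def}\label{genericrow}
A sequence $\langle R_z\mid z\in X\rangle$ of subsets of a set $\Sigma$ \emph{has a generic row} if there are a $\sigma$-closed forcing $\bQ$ and a $\bQ$-name $\dot S$ for a subset of $\Sigma$ with the following property. Whenever $E\subseteq D\subseteq\Sigma$ are countable and some condition forces $\dot S\cap D=E$, there are $|X|$ many $z\in X$ with $R_z\cap D=E$.
\end{Def}

\begin{Lem}\label{levy}
Let $\lambda$ be regular and uncountable, let $\kappa>\lambda$ be weakly compact, and let $G$ be generic for $\bP=\Col(\lambda,<\kappa)$. In $V[G]$, every sequence $R=\langle R_z\mid z<\kappa\rangle$ of subsets of $\kappa$ has a generic row.
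\end{Lem}
\begin{proof}
Let $\dot R\in H(\kappa^+)$ be a name for $R$. Take a transitive model $M$ of $\mathrm{ZFC}^-$ of size $\kappa$, closed under sequences of length less than $\kappa$, with $V_\kappa,\dot R\in M$. By weak compactness there is an elementary $j\colon M\to N$ with critical point $\kappa$, where $N$ is transitive and also closed under such sequences (see \cite{Cummings}). Then $j(\bP)\cong\bP\times\bQ$, where $\bQ=\Col(\lambda,[\kappa,j(\kappa)))$. Since $\bP$ adds no $\omega$-sequences of ground model sets, $\bQ$ is $\sigma$-closed in $V[G]$.

If $H$ is $\bQ$-generic over $V[G]$, then $j$ lifts to $j\colon M[G]\to N[G\times H]$. Let $\dot S$ name $j(R)_\kappa\cap\kappa$. Suppose that $q$ forces $\dot S\cap D=E$, where $D\subseteq\kappa$ is countable. Then $D$ and $E$ belong to $M$ and are fixed by $j$. Let $\gamma<\kappa$, and take $H$ with $q\in H$. In $N[G\times H]$ there is $z$ with $\gamma<z<j(\kappa)$ and $j(R)_z\cap D=E$, namely $z=\kappa$. By elementarity, there is $z$ with $\gamma<z<\kappa$ and $R_z\cap D=E$. As $\kappa$ is regular in $V[G]$, there are $\kappa$ many such $z$.
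\end{proof}

The next lemma lowers the dimension on $X$ itself. Its proof begins with a tree of conditions, as in Silver's lemma on branches added by $\sigma$-closed forcing, and ends with the counting step of Theorem \ref{BBKS}.

\begin{Lem}\label{drop}
Let $K\subseteq\cP(X)$ be $\ell$-coherent and of finite VC-dimension. Assume that every $J\in K$ with $\ell(J)<\omega$ has size less than $|X|$, and that the rows of $(K,\ell)$ have a generic row. Then there is a cofinal $\cE\subseteq\{J\in K\mid\ell(J)<\omega\}$ with $\VC(\cE)<\VC(K)$.
\end{Lem}
\begin{proof}
Fix $\bQ$ and $\dot S$ as in Definition \ref{genericrow}. We claim that there are $q\in\bQ$ and $h\colon[X]^{<\omega}\to\omega$ such that
\begin{equation}\label{bound}
q\Vdash(a,e,h(a))\notin\dot S\quad\text{for all finite }a,e\subseteq X.
\end{equation}
Otherwise, every $q$ has a finite set $a(q)$ such that, for each $m$, some extension of $q$ forces $(a(q),e,m)\in\dot S$ for some $e$. Start with any $q_\emptyset$ and with $e_\emptyset=\emptyset$. Given $q_\sigma$, let $a_\sigma=a(q_\sigma)$. For each $m$ choose $e_{\sigma^\frown m}$ and $q_{\sigma^\frown m}\leq q_\sigma$ forcing $(a_\sigma,e_{\sigma^\frown m},m)\in\dot S$. For $f\in\omega^\omega$, let
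\[
D_f=\{(a_{f\res k},e_{f\res(k+1)},f(k))\mid k<\omega\}.
\]
A lower bound of the conditions $q_{f\res k}$ forces $D_f\subseteq\dot S$, so $D_f\subseteq R_z$ for some $z$. We have built a Baire tree, contrary to Lemma \ref{notree}. This proves the claim.

Let $Z(a,e)=\{z\in X\mid(a,e,h(a))\notin R_z\}$. By \eqref{bound} and Definition \ref{genericrow}, any finitely many of these sets have an intersection of size $|X|$. So they all belong to some uniform ultrafilter $\cW$ on $X$. Let $K^*$ be the set of all $J\in K$ such that, for every finite $B\subseteq X$,
\[
\{z\in X\mid J\cap B\in K_{\{z\}}\res B\}\in\cW.
\]
This family is closed.

Fix finite sets $a$ and $e$. For each $z\in Z(a,e)$, choose a member of $K$ that contains $a\cup\{z\}$ and whose intersection with $e$ has gauge at most $h(a)$. The $\cW$-limit of these members belongs to the closed set
\[
\{J\in K^*\mid a\subseteq J\text{ and }\ell(J\cap e)\leq h(a)\}.
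\]
These nonempty closed sets decrease as $e$ grows. By compactness, there is $J_a\in K^*$ with $a\subseteq J_a$ and $\ell(J_a)\leq h(a)$. The family $\cE=\{J_a\mid a\in[X]^{<\omega}\}$ is cofinal.

Suppose $\cE$ shatters $B$, and fix finitely many members of $\cE$ that witness this. Each has size less than $|X|$ and belongs to $K^*$. So $\cW$-almost every $z$ lies outside all the witnesses, and is such that the trace on $B$ of each witness is also the trace of a member of $K$ containing $z$. Such a $z$ is not in $B$, since one witness contains $B$. Hence $K$ shatters $B\cup\{z\}$, and $\VC(\cE)<\VC(K)$.
\end{proof}

It remains to find coherent families. This takes two steps, both in ZFC. The first removes the large members.

\begin{Lem}\label{narrow}
Let $K\subseteq\cP(X)$ be closed, cofinal and of finite VC-dimension. Then there are a pattern $t$ and a set $Y\subseteq X$ of size $|X|$ such that $K^t\res Y$ is narrow and cofinal on $Y$.
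\end{Lem}
\begin{proof}
Call a subset of $X$ \emph{large} if it has size $|X|$. Call a finite set $B$ \emph{good} if there is a large $Y$ such that, for every $s\colon B\to2$, some member of $K^s$ contains $Y$. The empty set is good, because $X\in K$. Good sets are shattered, so we may fix a good $B$ of maximum size. Let $\cW$ be a uniform ultrafilter on $X$ that contains a witness for $B$.

Call a pattern $t$ \emph{alive} if $K^t\cap\cW\neq\emptyset$, and in that case let $Z(t)=\bigcap(K^t\cap\cW)$. Every $s\colon B\to2$ is alive.

We claim that every alive $t$ has an alive extension $t'$ with $Z(t')\in\cW$. Suppose this fails for $t$. Let $C$ be a finite set disjoint from $\dom(t)$ such that $t\cup s$ is alive for every $s\colon C\to2$. The empty set has this property. Choose $J_s\in K^{t\cup s}\cap\cW$ for each $s$. The set $\bigcap_s(J_s\setminus Z(t\cup s))$ is in $\cW$, so it has an element $c\notin C\cup\dom(t)$. For each $s$, the set $J_s$ contains $c$, and some other member of $K^{t\cup s}\cap\cW$ omits $c$. Thus $C\cup\{c\}$ has the same property as $C$. It follows that $K$ shatters arbitrarily large finite sets, a contradiction. This proves the claim.

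List the functions from $B$ to $2$ as $s_1,\dots,s_r$. Choose alive $t_i\supseteq s_i$ with $Z(t_i)\in\cW$, and let $Y_0=\bigcap_iZ(t_i)\in\cW$. For each $i$,
\begin{equation}\label{extreme}
\text{a member of $K^{t_i}$ contains $Y_0$ if and only if it belongs to $\cW$,}
\end{equation}
and there is such a member.

Assume that the lemma fails. We choose large sets $Y_0\supseteq Y_1\supseteq\dots\supseteq Y_r$. Given $Y_{i-1}$, the family $K^{t_i}\res Y_{i-1}$ is closed and cofinal on $Y_{i-1}$, so it is not narrow. Hence there is $J_i\in K^{t_i}$ such that $Y_{i-1}\not\subseteq J_i$ and $Y_i=Y_{i-1}\cap J_i$ is large. By \eqref{extreme}, no $J_i$ belongs to $\cW$. So we can pick
\[
b\in Y_0\setminus(B\cup J_1\cup\dots\cup J_r).
\]
For each $i$, the set $J_i$ realizes $s_i$, omits $b$ and contains $Y_r$. Any member of $K^{t_i}\cap\cW$ realizes $s_i$, contains $b$ and contains $Y_r$. Thus $B\cup\{b\}$ is good, contrary to the choice of $B$.
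\end{proof}

The second step shows that minimality of the dimension gives coherence.

\begin{Lem}\label{coherent}
Suppose that $K$ has finite VC-dimension, and that this dimension is least among all narrow punctured families on $X$, of which $K$ is one. Then there are a countable $A\subseteq X$, a gauge $\ell$ and an $\ell$-coherent $K'\subseteq K$ such that, for all $J\subseteq X$, we have $\ell(J)<\omega$ if and only if $A\not\subseteq J$.
\end{Lem}
\begin{proof}
Fix a countable set $A^*$ such that $\cG=\{J\in K\mid A^*\not\subseteq J\}$ is cofinal, and let $K'$ be the closure of $\cG$. Note that $A^*$ is infinite.

For finite $e\subseteq A^*$ and $n\geq1$, consider the family of all unions $J_1\cup\dots\cup J_n$, where $J_i\in K$ and $e\not\subseteq J_i$ for each $i$. It is compact, and its members have size less than $|X|$ because $K$ is narrow. So it is not cofinal, and some finite set $b(e,n)$ is contained in none of its members. Let $A$ be the union of $A^*$ and all the sets $b(e,n)$. Then $A$ is countable, and no finite union of members of $\cG$ contains $A$.

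Let $K''=\{J\in K'\mid A\subseteq J\}$, and suppose $K''$ shatters $B$. Then $\cG$ also shatters $B$. Fix finitely many members of $\cG$ that witness this, and pick $x\in A$ outside their union. Then $x\notin B$, and every member of $K''$ contains $x$. So $K$ shatters $B\cup\{x\}$. We conclude that $\VC(K'')<\VC(K)$. Since $K''$ is narrow, it is not punctured.

Enumerate $A$ without repetition, let $A_n$ consist of its first $n$ elements, and put $\ell(J)=\sup\{n\mid A_n\subseteq J\}$. This is a gauge, and $\ell(J)<\omega$ if and only if $A\not\subseteq J$. The family $\cG$ witnesses (C1) for $K'$.

For (C2), let $I$ be countable. As $K''$ is not punctured, there is a finite $u$ such that every member of $K'$ containing $A\cup u$ contains $I$. Given a finite $a\subseteq I$, the closed sets
\[
\{J\in K'_u\mid A_n\subseteq J\text{ and }a\not\subseteq J\}\qquad(n<\omega)
\]
decrease and have empty intersection. So one of them is empty, and its index serves as $n(a)$.
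\end{proof}

\begin{Thm}\label{main}~
\begin{enumerate}
\item If $\lambda$ is regular and uncountable and $\kappa>\lambda$ is weakly compact, then $\Col(\lambda,<\kappa)$ forces $\Cov(\lambda^+)$.
\item If $\Cov(\omega_2)$ holds, then $\omega_2$ is weakly compact in $L$.
\end{enumerate}
In particular, $\Cov(\omega_2)$ is equiconsistent with a weakly compact cardinal.
\end{Thm}
\begin{proof}
(1) Work in the extension, where $\kappa=\lambda^+$. First, no set $X$ of size $\kappa$ carries a narrow punctured family of finite VC-dimension. Otherwise, take such a family $K$ of least dimension, and take $A$, $\ell$ and $K'$ from Lemma \ref{coherent}. Members of $K'$ of finite gauge differ from $X$, so they have size less than $\kappa$. The rows of $(K',\ell)$ are subsets of a set of size $\kappa$, so they have a generic row by Lemma \ref{levy}. Lemma \ref{drop} gives a cofinal $\cE\subseteq K'$ with $\VC(\cE)<\VC(K)$, no member of which contains $A$. The closure of $\cE$ is narrow and punctured. This contradicts the choice of $K$.

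Now let $\cF\subseteq\cP(\kappa)$ be cofinal and of finite VC-dimension. Apply Lemma \ref{narrow} to its closure to get $t$ and $Y$. Then $\cF^t\res Y$ is cofinal on $Y$ and has narrow closure. By the previous paragraph, this closure is not punctured. So every countable subset of $Y$ is contained in a member of $\cF$.

(2) Suppose $\omega_2$ is not weakly compact in $L$, and take $\rho$ from Theorem \ref{lower}. The sets
\[
F_n(\gamma)=\{\gamma\}\cup\{\alpha<\gamma\mid\rho(\alpha,\gamma)\leq n\}\qquad(n<\omega,\ \gamma<\omega_2)
\]
form a cofinal family. If $\beta\in F_n(\gamma)$, then the two inequalities for $\rho$ give $F_n(\gamma)\cap\beta=F_n(\beta)\cap\beta$. So the members containing $\beta$ have nested traces on $\beta$, and no three-element set is shattered. It also follows that $\rho\leq n$ on $[F_n(\gamma)]^2$. Every $Y$ of size $\aleph_2$ has a countable subset on whose pairs $\rho$ is unbounded, and this subset is contained in no $F_n(\gamma)$. Thus $\Cov(\omega_2)$ fails.
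\end{proof}

\section{Finite Sets and Ladders}\label{Sec:ladders}

We now answer the questions from \cite{BBKS} and draw the consequences for lattices. A join-semilattice has \emph{breadth at most $n$}, where $n\geq1$, if every nonempty finite subset has a nonempty subset of size at most $n$ with the same join. Every $n$-ladder has breadth at most $n$ \cite{Ditor}.

\begin{Lem}\label{ideals}
If $P$ is a lower finite join-semilattice of breadth at most $n$, then its principal ideals form a cofinal family of finite subsets of $P$ of VC-dimension at most $n$.
\end{Lem}
\begin{proof}
A finite set lies below its join, so the family is cofinal. A finite set $B$ with more than $n$ elements has a proper subset with the same join. Every principal ideal that contains this subset contains $B$, so $B$ is not shattered.
\end{proof}

\begin{Thm}\label{threshold}
Let $1\leq n<\omega$. It is consistent with \textup{ZFC+GCH}, relative to a weakly compact cardinal, that both of the following hold.
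\begin{enumerate}
\item For every $k\leq n$ there is a cofinal family of finite subsets of $\omega_k$ of VC-dimension $k+1$.
\item If $|X|\geq\aleph_{n+1}$, then every cofinal family of finite subsets of $X$ has infinite VC-dimension.
\end{enumerate}
In particular, it is consistent that $\omega_2$ carries no cofinal family of finite sets of finite VC-dimension.
\end{Thm}
\begin{proof}
A weakly compact cardinal $\kappa$ is weakly compact in $L$. Force over $L$ with $\Col(\omega_n,<\kappa)$. In the extension GCH holds and $\kappa=\omega_{n+1}$. Cardinals up to $\omega_n$ are preserved, so (1) follows from Theorem \ref{Squares}, Lemma \ref{ideals} and Theorem \ref{BBKS}. A counterexample to (2), restricted to a subset of size $\aleph_{n+1}$, would violate $\Cov(\omega_{n+1})$. This principle holds by Theorem \ref{main}.
\end{proof}

In $L$ every $\aleph_n$ carries such a family, by Theorem \ref{Squares}. Together with Theorem \ref{BBKS}, this determines the possible values of the first cardinal that carries none: they are exactly the $\aleph_\alpha$ with $2\leq\alpha\leq\omega$.

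\begin{Cor}\label{lattices}
It is consistent with \textup{ZFC+GCH}, relative to a weakly compact cardinal, that every lower finite join-semilattice of finite breadth has size at most $\aleph_1$. Hence, for each $n\geq3$, the existence of an $n$-ladder of size $\aleph_2$ is independent of \textup{ZFC+GCH}.
\end{Cor}
\begin{proof}
Combine Lemma \ref{ideals} with the case $n=1$ of Theorem \ref{threshold}. For existence, use Theorem \ref{Squares} and the fact that a $3$-ladder is an $n$-ladder for every $n\geq3$.
\end{proof}

In dimension $3$ a family is coherent as it stands, and a single application of Lemma \ref{drop} gives a contradiction. This allows us to reduce the large cardinal. For the rest of the section, $\ell(J)$ is $|J|$ if $J$ is finite and $\omega$ otherwise.

\begin{Lem}\label{chain}
If $\cF$ is a cofinal family of finite subsets of $\omega_2$ with $\VC(\cF)\leq3$, then its closure $K$ is $\ell$-coherent.
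\end{Lem}
\begin{proof}
(C1) is clear. For (C2) we recall the counting step. Let $\cG$ be a cofinal family of finite subsets of $X$, of finite VC-dimension, and let $Y\subseteq X$ be infinite with $|Y|<|X|$. For each set in $\cG\res Y$ choose one member of $\cG$ with that trace. Pick $z\in X$ outside $Y$ and outside all the chosen members. Then $\cG_{\{z\}}\res Y$ is cofinal on $Y$. If it shatters $B$, then $\cG$ shatters $B\cup\{z\}$, so its dimension is less than $\VC(\cG)$.

Let $I\subseteq\omega_2$ be countable. If $I$ is finite, take $u=I$. Otherwise choose $Y\supseteq I$ of size $\aleph_1$. Apply the counting step to pass from $\omega_2$ to $Y$, and then from $Y$ to $I$. This gives points $z$ and $y$ such that $\cH=\cF_{\{y,z\}}\res I$ is cofinal on $I$ and $\VC(\cH)\leq1$. Fix $F_0\in\cH$ and let $u=F_0\cup\{y,z\}$.

The family $K_u\res I$ lies in the closure of $\cH$, and we claim that it is a chain. If $J$ and $J'$ are incomparable members, pick $x\in J\setminus J'$ and $x'\in J'\setminus J$. Neither point is in $F_0$, and some member of $\cH$ contains both. So $\cH$ shatters $\{x,x'\}$, which is impossible.

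Given a finite $a\subseteq I$, choose $F\in\cF$ containing $a\cup u$, and let $n(a)=|F|$. If $J\in K_u$ and $\ell(J\cap I)>n(a)$, then $J\cap I\not\subseteq F$. Therefore $a\subseteq F\cap I\subseteq J$.
\end{proof}

The next theorem extends Theorem \ref{Notaro} from ladders to arbitrary families. Reflection to an intermediate model of the Mahlo collapse goes back to \cite{Tod81} and earlier, and was proposed for ladders in \cite{NotaroMaximal}.

\begin{Thm}\label{three}
If $\kappa$ is Mahlo, then $\Col(\omega_1,<\kappa)$ forces that every cofinal family of finite subsets of $\omega_2$ has VC-dimension greater than $3$. Conversely, this statement implies that $\omega_2$ is Mahlo in $L$.
\end{Thm}
\begin{proof}
The converse follows from Theorem \ref{lower}(1), Theorem \ref{Squares} and Lemma \ref{ideals}.

Let $G$ be generic, and write $G_\delta$ for its restriction to $\Col(\omega_1,<\delta)$. Suppose that in $V[G]$ there is a cofinal family $\cF$ of finite subsets of $\kappa=\omega_2$ with $\VC(\cF)\leq3$. Let $R_z$ be the rows of its closure with respect to $\ell$. Whether $(a,e,m)\in R_z$ depends only on $\cF\res(a\cup e\cup\{z\})$. Let $\Sigma_\beta$ be the set of triples $(a,e,m)$ with $a,e\subseteq\beta$, and let $\cF(\delta)=\cF\cap[\delta]^{<\omega}$.

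CH holds in $V[G]$, so for $\beta<\kappa$ the set $\Sigma_\beta$ has at most $\aleph_1$ countable subsets. Hence there is a club of $\delta<\kappa$ such that the following hold for all $\beta<\delta$.
\begin{enumerate}
\item[(a)] Every pattern on $\beta$ that is realized in $\cF$ is realized in $\cF(\delta)$.
\item[(b)] If $E\subseteq D\subseteq\Sigma_\beta$ are countable and $R_z\cap D=E$ for some $z\geq\beta$, then this holds for some $z\in[\beta,\delta)$.
\end{enumerate}
The forcing is $\kappa$-c.c., so this club contains a club from $V$. We may shrink the latter so that $\cF(\delta)\in V[G_\delta]$ for each of its members $\delta$. Since $\kappa$ is Mahlo in $V$, we can fix such a $\delta$ that is inaccessible in $V$.

In $V[G_\delta]$ we have $\delta=\omega_2$. By (a), $\cF(\delta)$ is a cofinal family on $\delta$, and the rows of its closure are the sets $R_z\cap\Sigma_\delta$ for $z<\delta$. Its VC-dimension is at most $3$.

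The model $V[G]$ is a $\sigma$-closed forcing extension of $V[G_\delta]$, and in it $\delta$ has uncountable cofinality. Let $S=R_\delta\cap\Sigma_\delta$. Every countable $D\subseteq\Sigma_\delta$ is contained in $\Sigma_\beta$ for all large $\beta<\delta$. So by (b) there are unboundedly many $z<\delta$ with $R_z\cap D=S\cap D$. Some condition in the quotient forcing forces this statement about a name $\dot S$ for $S$. The quotient below that condition, together with $\dot S$, witnesses in $V[G_\delta]$ that these rows have a generic row.

Now apply Lemmas \ref{chain} and \ref{drop} inside $V[G_\delta]$. They give a cofinal family of finite subsets of $\omega_2$ of VC-dimension at most $2$. This contradicts Theorem \ref{BBKS}.
\end{proof}

\section{Open Problems}

We close with some questions that our arguments do not decide.
\begin{enumerate}
\item What is the exact consistency strength of the statement that $\omega_2$ carries no cofinal family of finite sets of finite VC-dimension? By Theorems \ref{threshold} and \ref{three}, it is at least a Mahlo cardinal and at most a weakly compact cardinal. Is a Mahlo cardinal enough?
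\item Can the least VC-dimension of a cofinal family of finite subsets of $\omega_2$ be finite and greater than $3$? For ladders, the corresponding problem is \cite[Question 7]{NotaroMaximal}.
\item Our models of $\Cov(\omega_2)$ satisfy CH. By \cite{Wehrung}, Martin's Axiom for $\aleph_1$ refutes $\Cov(\omega_2)$. Is $\Cov(\omega_2)$ consistent with $2^{\aleph_0}>\aleph_1$?
\item Can $\Cov(\omega_n)$ hold for all finite $n\geq2$ at once? Can $\Cov(\aleph_{\omega+1})$ hold?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BBKS} M. Bays, O. Ben-Neria, I. Kaplan and P. Simon, \emph{On large externally definable sets in NIP}, arXiv:2205.11792.

\bibitem{BKP} O. Ben-Neria, I. Kaplan and G. Peterzil, \emph{Cofinal families of finite VC-dimension}, arXiv:2509.24744.

\bibitem{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

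\bibitem{Ditor} S. Z. Ditor, \emph{Cardinality questions concerning semilattices of finite breadth}, Discrete Math. 48 (1984), 47--59.

\bibitem{Jensen} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem{LHL} C. Lambie-Hanson and P. L\"ucke, \emph{Squares, ascent paths, and chain conditions}, J. Symb. Log. 83 (2018), 1512--1538.

\bibitem{LHR} C. Lambie-Hanson and A. Rinot, \emph{Knaster and friends III: Subadditive colorings}, J. Symb. Log. 88 (2023), 1230--1280.

\bibitem{MS} D. Milovich and I. Souldatos, \emph{Non-absoluteness of model existence at $\aleph_\omega$}, Fund. Math. 243 (2018), 179--193.

\bibitem{NotaroSquares} L. Notaro, \emph{Ladders and squares}, arXiv:2505.00414.

\bibitem{NotaroMaximal} L. Notaro, \emph{On maximal ladders}, arXiv:2604.06031.

\bibitem{NotaroDitor} L. Notaro, \emph{A solution to Ditor's problem}, arXiv:2606.28844.

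\bibitem{Talagrand} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. 67 (1980), 13--43.

\bibitem{Tod81} S. Todor\v cevi\'c, \emph{Trees, subtrees and order types}, Ann. Math. Logic 20 (1981), 233--268.

\bibitem{Tod87} S. Todor\v cevi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{Viale} M. Viale, \emph{A family of covering properties}, Math. Res. Lett. 15 (2008), 221--238.

\bibitem{Wehrung} F. Wehrung, \emph{Large semilattices of breadth three}, Fund. Math. 208 (2010), 1--21.

\end{thebibliography}

\end{document}
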